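\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newproof{pf}{Proof}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\begin{frontmatter}

\title{Understanding jet energy loss event by event}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
RHIC and LHC data suggest that a jet is quenched by induced radiation which degrades to a fixed soft scale, with a small additional elastic loss. For the gluon cascade which realizes this picture, the fluctuations of the lost energy have been known analytically only through moments for a simplified splitting kernel. We show that the non-linear evolution equation for the quenching factor reduces to a pair of Riccati inequalities for the full kernel. They give closed upper and lower bounds at high jet energy, for any pathlength, soft threshold and drag. Without drag, the bounds differ by less than 4.5\% whenever the quenching factor exceeds $1/2$, and the simplified kernel is solved exactly at all jet energies. Drag acting on the whole cascade adds a mean loss which grows as $L\ln L$ with the pathlength $L$. We obtain its coefficient exactly.
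\end{abstract}

\begin{keyword}
jet quenching \sep quark gluon plasma \sep medium-induced cascade
\end{keyword}
\end{frontmatter}

\section{What is known about the energy lost by a jet?}

By confronting shower simulations with RHIC and LHC data, Renk \cite{Renk} identified three properties of energy loss: 1) it is not a fixed fraction of the parton energy, 2) incoherent processes, recognized by a linear dependence on $L$, do not dominate it, and 3) a small part goes directly into the medium. In his picture, induced gluons quench the jet once they reach a scale of a few times the temperature, regardless of the jet energy.

The analytic counterpart of this picture is the cascade obtained by iterating the BDMPS-Z rate \cite{BDMPSZ,BMSS,BIM}. Its mean energy loss was computed in \cite{BIM,FI}. A steeply falling jet spectrum, however, probes the quenching factor $\av{e^{-\nu\epsilon}}$, where $\epsilon$ is the lost energy and $\nu$ the logarithmic slope of the spectrum. The standard formula for this factor \cite{BDMS} counts every emitted gluon as lost, and so describes the leading parton only.

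For the whole jet, the closest results are the following. Escobedo and Iancu obtained the variance of $\epsilon$ \cite{EI1} and all multi-gluon densities \cite{EI2}, for a simplified kernel and without drag. Mehtar-Tani \cite{MT} derived a non-linear equation for the quenching factor, including angles. He showed that it exponentiates at high energy, with an exponent that still contains the unknown solution, and expanded it around the result of \cite{BDMS}. Elastic collisions of the cascade gluons have been treated in kinetic theory, mostly numerically \cite{IW,SS,ST}.

Here we control the energy-dependent version of the non-linear equation without an expansion and without simplifying the kernel.

\section{What can be computed in closed form?}

We measure pathlength by $t=\kappa L$, where $\kappa=(\alpha_sN_c/\pi)\sqrt{\hat q}$. A gluon of energy $\omega$ splits into fractions $z$ and $\bar z=1-z$ with probability \cite{BIM}
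\begin{equation}\label{rate}
\frac{K(z)}{2\sqrt\omega}\,dz\,dt,\qquad K(z)=\frac{f(z)}{(z\bar z)^{3/2}},\qquad f(z)=(1-z\bar z)^{5/2}.
\end{equation}
The simplified kernel has $f=1$. Each gluon also feels a constant drag $d\omega/dL=-\hat e$, that is $d\omega/dt=-\delta$ with $\delta=\hat e/\kappa$. An expanding medium with local rates is covered by $t=\int\kappa\,dL$, provided that $\delta$ is constant.

Gluons with $\omega\le\omega_0$ belong to the medium. For a gluon jet of initial energy $E$, let $X(E,t)$ be the energy left in gluons above $\omega_0$, and let $\epsilon=E-X$. We take $\omega_0>0$, and for $\delta=0$ we also allow the monotone limit $\omega_0\to0$. As usual, the cascade is defined by restricting $z$ to $(\eta,1-\eta)$ and sending $\eta\to0$, which is possible because $\int z\bar zK\,dz<\infty$ \cite{Bertoin}.

For $\nu>0$ define
\begin{equation}
Z(E,t)=\av{e^{-\nu\epsilon}},\qquad Q=\lim_{E\to\infty}Z(E,t).
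\end{equation}
We show below that $\epsilon$ has a limiting distribution as $E\to\infty$. Moments of $\epsilon$ refer to this distribution.

Two constants of the kernel appear,
\begin{equation}
\upsilon=\int_0^1dz\,zK(z)\ln\frac1z,\qquad
\phi=\int_0^1dz\,zK(z)(1-\sqrt z).
\end{equation}
For $f=1$ they are $2\pi$ and $2$. For the full kernel $\upsilon\simeq4.96$ \cite{FI}. Expanding $f$ in $z\bar z$ gives a series of beta functions, $\phi=2-0.594+0.082-0.003-\dots\simeq1.49$.

We define $\Delta$ by
\begin{equation}\label{mean}
\av\epsilon=2\sqrt{\omega_0}\,t+\tfrac12\upsilon t^2+\Delta .
\end{equation}
The first two terms are the familiar direct soft emission and turbulent flow \cite{BIM,FI}. We will see that $\Delta=0$ without drag. Finally, for $0<a\le1$ put
\begin{gather}
\cQ_a=\Big[\cosh\gamma_at+\frac{a\,u_0}{2\gamma_a}\sinh\gamma_at\Big]^{-2/a},\label{Qa}\\
\gamma_a=\sqrt{\frac{a\upsilon\nu}{2}},\qquad
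u_0=\int_0^{\omega_0}\frac{d\omega}{\omega^{3/2}}\,(1-e^{-\nu\omega}).\nonumber
\end{gather}

\begin{theorem}\label{T1}
Let $a_*=[(10-\pi)/8]^{5/2}\simeq0.6805$. For the full kernel and all $\nu$, $t$, $\omega_0$ and $\delta$,
\begin{equation}\label{main}
e^{-\nu\Delta}\,\cQ_{a_*}\;\le\;Q\;\le\;e^{-\nu\delta t}\,\cQ_1 ,
\end{equation}
and
\begin{equation}\label{width}
0\le\ln(\cQ_1/\cQ_{a_*})\le0.09\,(\ln\cQ_1)^2 .
\end{equation}
Moreover, let $Q_{\rm lead}=\exp[-(2\sqrt{\pi\nu}+\nu\delta)t]$ be the leading-parton factor and $f_{\min}=(3/4)^{5/2}$. Then
\begin{equation}\label{strong}
Q_{\rm lead}\le Q\le4^{1/f_{\min}}\,Q_{\rm lead}.
\end{equation}
\end{theorem}

For $\delta=0$ and $Q\ge1/2$, Eq.~(\ref{width}) puts the two bounds within 4.5\% of each other. At very strong quenching, Eq.~(\ref{strong}) fixes $\ln Q$ up to a bounded term.

\begin{theorem}\label{T2}
For either kernel and $\omega_0>0$, the loss due to drag obeys
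\begin{equation}\label{dragbound}
\hat eL\le\Delta\le\hat eL\Big[1+\frac3\phi\ln\Big(1+\frac{\phi\kappa L}{\sqrt{\omega_0}}\Big)\Big].
\end{equation}
For $\hat e>0$, $\Delta$ is strictly convex in $L$, and the upper bound is asymptotically exact:
\begin{equation}\label{draglog}
\Delta=\Big(\frac3\phi+o(1)\Big)\,\hat eL\,\ln\frac{\kappa L}{\sqrt{\omega_0}}\qquad(L\to\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
For $f=1$, $\delta=0$ and any $\omega_0$, one has $Q=\cQ_1$ with $\upsilon=2\pi$. At finite jet energy, for every $\lambda>0$,
\begin{equation}\label{finite}
\int_0^\infty\frac{dE}{\sqrt E}\,e^{-\lambda E}Z(E,t)
=\frac{\partial}{\partial\lambda}\left[b\,\frac{W_0+b\tanh(bt/2)}{b+W_0\tanh(bt/2)}\right],
\end{equation}
where $b=2\sqrt{\pi(\nu+\lambda)}$ and
$W_0=2\sqrt{\pi\lambda}+\int_0^{\omega_0}d\omega\,\omega^{-3/2}e^{-\lambda\omega}(1-e^{-\nu\omega})$.
\end{theorem}

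The case $\omega_0=0$ of Theorem~\ref{T3} is classical in another language. The cascade is then Bertoin's fragmentation of a Brownian excursion \cite{Bertoin}, and $\epsilon$ is the time which the excursion spends below a given level. The resulting law, $Q=\cosh^{-2}(t\sqrt{\pi\nu})$, is well known in probability \cite{BPY}, as is the Riccati equation behind it. We claim no mathematical novelty for this case. The full kernel and the drag are outside this correspondence.

\section{Why does the cascade reduce to one equation?}

Write $Y=1-Z$ and $Y_\infty=1-e^{-\nu E}$, so that $0\le Y\le Y_\infty$. The difference $D=Y_\infty-Y$ vanishes for $E\le\omega_0$. With $w(E)=E^{-3/2}$, define
\begin{align}
U(t)&=\int_0^\infty dE\,w\,Y,\qquad J(t)=\int_0^\infty dE\,(\nu w-w')\,D,\\
F[Y]&=\int_0^\infty\!\!\int_0^\infty d\omega_1d\omega_2\,
f\Big(\frac{\omega_1}{\omega_1+\omega_2}\Big)\,w(\omega_1)Y(\omega_1)\,w(\omega_2)Y(\omega_2).
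\end{align}
The reduction works because $w$ is both the spectrum emitted by the leading parton and the constant-flux spectrum of the cascade. The first fact gives the exponentiation found in \cite{MT} (see \cite{Haas} for related limits of fragmentation processes).

\begin{lemma}\label{L1}
As $E\to\infty$, $\epsilon$ converges in distribution, and
\begin{equation}\label{expo}
-\ln Q=\nu\delta t+\int_0^tU(s)\,ds .
\end{equation}
\end{lemma}

\begin{pf}
Follow the harder daughter at each splitting. At energy $E'$ it emits gluons with $\omega=zE'<E'/2$ at the rate $w(\omega)f(z)\bar z^{-3/2}d\omega\le3w(\omega)d\omega$. We can therefore generate the emissions by vetoing points of a Poisson process of intensity $3w\,d\omega\,ds$. Give each point an independent subcascade, whose loss is at most $\omega$.

The total energy $S$ of all points is almost surely finite, and $E'\ge E-S-\delta t$. Hence every acceptance probability tends to $1/3$ as $E\to\infty$. By dominated convergence, $\epsilon$ tends to $\delta t$ plus the sum of the subcascade losses over a Poisson process of intensity $w\,d\omega\,ds$. The Laplace transform of this sum gives (\ref{expo}). \qed
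\end{pf}

The second fact gives the central identity.

\begin{lemma}\label{L2}
$U(0)=u_0$, and for almost every $t$
\begin{equation}\label{ric}
\dot U=\upsilon\nu-\tfrac12F[Y]+\delta\,J .
\end{equation}
\end{lemma}

\begin{pf}
Keep $\eta>0$ and $\omega_0>0$ at first. Conditioning on the first step of the evolution gives
\begin{equation}\label{back}
\partial_tZ=\frac1{2\sqrt E}\int dz\,K(z)\big[Z(zE)Z(\bar zE)-Z(E)\big]-\delta\,(\partial_E+\nu)Z .
\end{equation}
This also holds for $E\le\omega_0$, where $Z=e^{-\nu E}$ makes both sides vanish. Since $K$ is symmetric, $\int zK\,dz=\frac12\int K\,dz$, and (\ref{back}) becomes
\begin{align}
\partial_tY={}&\frac1{\sqrt E}\int dz\,K\,[Y(zE)-zY(E)]\nonumber\\
&-\frac1{2\sqrt E}\int dz\,K\,Y(zE)Y(\bar zE)+\delta\,(\partial_E+\nu)D .
\end{align}
Multiply by $w$ and integrate over $E$.

In the first term put $y=Y/E$, so that $y=\nu+O(E)$ at small $E$ and $y\le1/E$. Frullani's integral gives
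\[
\int dz\,zK(z)\int_0^\infty\frac{dE}{E}\,[y(zE)-y(E)]=\nu\int dz\,zK(z)\ln\frac1z=\upsilon\nu .
\]
In the second term put $\omega_1=zE$ and $\omega_2=\bar zE$. Then
\[
E^{-2}(z\bar z)^{-3/2}dE\,dz=w(\omega_1)w(\omega_2)\,d\omega_1d\omega_2,
\]
and the term equals $-F/2$. The third term gives $\delta\,J$ after integration by parts. There is no boundary term, because $D$ is bounded and vanishes for $E\le\omega_0+\delta t$.

Finally, $Y\le\min(\nu E,1)$, which is integrable against $w$. The time-integrated identity therefore survives the limit $\eta\to0$ and, for $\delta=0$, the limit $\omega_0\to0$. \qed
\end{pf}

\noindent\emph{Proof of Theorem \ref{T3}.}
For $f=1$ we have $F=U^2$. Consider in general
\begin{equation}\label{Va}
\dot V_a=\upsilon\nu-\tfrac a2V_a^2,\qquad V_a(0)=u_0 .
\end{equation}
The substitution $V_a=(2/a)\dot\psi/\psi$ gives $\ddot\psi=\gamma_a^2\psi$, with $\psi(0)=1$ and $\dot\psi(0)=au_0/2$. Hence $\exp(-\int_0^tV_a)=\cQ_a$, and Lemmas~\ref{L1} and \ref{L2} give $Q=\cQ_1$.

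By energy conservation, $e^{-\lambda E}Z$ also solves (\ref{back}) at $\delta=0$. It equals $e^{-(\nu+\lambda)E}$ for $E\le\omega_0$. The proof of Lemma~\ref{L2} thus applies to $W=\int dE\,w\,(1-e^{-\lambda E}Z)$ and gives $\dot W=(b^2-W^2)/2$ with $W(0)=W_0$. The solution is the bracket in (\ref{finite}), and $\partial_\lambda W$ is the left side. \qed

\medskip
To close (\ref{ric}) for the full kernel we need information on the shape of $Y$. We get it from the time change and the tagged line of fragmentation theory \cite{Bertoin}, extended to include drag.

\begin{lemma}\label{L3}
The cascades for all $E$, $\delta$ and $\omega_0$ can be built on one random tree. On each tree, $X/E$ is non-decreasing in $E$ and non-increasing in $\delta$ and $\omega_0$. Consequently $Y/E$ is non-increasing in $E$.
\end{lemma}

\begin{pf}
Along each line of descent use the clock $d\sigma=dt/\sqrt\omega$. In this clock the splitting rate $\frac12K\,dz$ does not depend on energy, so one tree of splitting fractions serves for all parameters.

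Let $e^{-\xi(\sigma)}$ be the product of the fractions along a line. The drag gives $d\sqrt\omega/d\sigma=-\delta/2$. Until absorption, therefore,
\begin{equation}
\omega=Ee^{-\xi}h^2,\qquad h(\sigma)=1-\frac{\delta}{2\sqrt E}\int_0^\sigma e^{\xi/2}d\sigma' .
\end{equation}
The line leaves the medium at $\sigma_t$, defined by $\int_0^{\sigma_t}\sqrt\omega\,d\sigma=t$.

Choose a line at random by following each daughter with probability equal to its fraction. This line passes through a given gluon with probability $e^{-\xi}$. On a fixed tree we thus have
\begin{equation}\label{tag}
X/E=\big\langle h^2(\sigma_t)\,\theta\big(\omega(\sigma_t)>\omega_0\big)\big\rangle_{\rm lines},
\end{equation}
where lines absorbed earlier count as zero.

Raising $E$ or lowering $\delta$ cannot lower $h$ or $\omega$ at fixed $\sigma$, and so cannot raise $\sigma_t$. Both $h$ and $\omega$ are non-increasing in $\sigma$. Hence (\ref{tag}) cannot decrease. The same is clear when $\omega_0$ is lowered.

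Finally, $Y/E=\av{(1-e^{-\nu Er})/E}$ with $r=1-X/E$. The averaged function increases with $r$ and decreases with $E$ at fixed $r$. \qed
\end{pf}

\begin{lemma}\label{L4}
For the full kernel, $a_*U^2\le F[Y]\le U^2$.
\end{lemma}

\begin{pf}
The upper bound follows from $f\le1$. By Lemma~\ref{L3}, $Y/E$ decreases to zero, so $wY=\int d\mu(A)\,E^{-1/2}\theta(E<A)$ for a positive measure $\mu$. It is thus enough to show $\av f\ge a_*$ when $\omega_1$ and $\omega_2$ are independent, with densities proportional to $\omega^{-1/2}$ on $(0,A_1)$ and $(0,A_2)$.

In that case each $\sqrt{\omega_i/A_i}$ is uniform on $(0,1)$. So $x=\frac12\ln(\omega_1/\omega_2)$ has density $\frac12e^{-|x-x_0|}$, where $x_0=\frac12\ln(A_1/A_2)$. Also $z\bar z=1/(4\cosh^2x)$. The overlap of two symmetric decreasing functions is largest when their centres coincide, so
\[
\av{z\bar z}\le\frac14\int_0^\infty\frac{e^{-x}\,dx}{\cosh^2x}=\frac{\pi-2}{8}.
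\]
Jensen's inequality now gives $\av f\ge(1-\av{z\bar z})^{5/2}\ge a_*$. \qed
\end{pf}

\begin{lemma}\label{L5}
Let $\omega_0>0$ and $j(t)=\frac32\int_0^\infty dE\,E^{-5/2}\av{X(E,t)}$. Then $j\le3/\sqrt{\omega_0}$, $0\le J\le\nu j$, and
\begin{equation}\label{Delta}
\Delta=\delta t+\delta\int_0^tds\int_0^sds'\,j(s') .
\end{equation}
\end{lemma}

\begin{pf}
The bound on $j$ follows from $X\le E\,\theta(E>\omega_0)$. Since $D\ge0$ and $w'<0$, we have $J\ge0$.

Next, $D=e^{-\nu E}\av{e^{\nu X}-1}$ and $(\nu w-w')e^{-\nu E}=-(we^{-\nu E})'$. On each tree $X$ is non-decreasing in $E$, and $X\le E$. Two integrations by parts in $E$ then give
\[
J=\Big\langle\int we^{-\nu E}\,d\big(e^{\nu X}\big)\Big\rangle\le\nu\Big\langle\int w\,dX\Big\rangle=\nu j .
\]
As $\nu\to0$ we have $D/\nu\to\av X$, so Fatou's lemma and this bound give $J/\nu\to j$. By (\ref{ric}), $U=O(\nu)$, and hence $F=O(\nu^2)$. It follows that
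\[
U/\nu\to2\sqrt{\omega_0}+\upsilon t+\delta\int_0^tj .
\]
Inserting this in $\av\epsilon=-\lim_{\nu\to0}\nu^{-1}\ln Q$ and using (\ref{expo}) gives (\ref{Delta}). \qed
\end{pf}

For $\delta=0$ the term $J$ is absent, and the last step gives $\Delta=0$ also at $\omega_0=0$.

\medskip
\noindent\emph{Proof of Theorem \ref{T1}.}
Lemmas~\ref{L2}, \ref{L4} and \ref{L5} give
\begin{equation}
\upsilon\nu-\tfrac12U^2\;\le\;\dot U\;\le\;\upsilon\nu-\tfrac{a_*}2U^2+\nu\delta\,j .
\end{equation}
The function $V_1$ solves the left relation with equality. The function $V_{a_*}+\nu\delta\int_0^tj$ is a supersolution of the right one. The comparison principle for scalar differential equations yields
\[
V_1\le U\le V_{a_*}+\nu\delta\int_0^tj .
\]
Integrating and using (\ref{expo}) and (\ref{Delta}) proves (\ref{main}).

For (\ref{width}), comparison gives $V_{a_*}\ge V_1$. Then (\ref{Va}) implies
\[
\dot V_{a_*}-\dot V_1\le\tfrac12(1-a_*)V_1^2 .
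\]
Now $V_1$ moves monotonically from $u_0\le2\sqrt{\pi\nu}$ towards $\sqrt{2\upsilon\nu}$. So $V_1(s)\le\rho V_1(t)$ for $s\le t$, where $\rho=\sqrt{2\pi/\upsilon}>1$. With $I=\int_0^tV_1=-\ln\cQ_1$, we obtain $V_{a_*}-V_1\le\frac12(1-a_*)\rho\,I\dot I$. One more integration bounds $\ln(\cQ_1/\cQ_{a_*})$ by $\frac14(1-a_*)\rho I^2\le0.09\,I^2$.

For (\ref{strong}), the inequality $Y\le Y_\infty$ gives $U\le U_\infty=2\sqrt{\pi\nu}$, which is the lower bound. The function $e^{-\nu E}$ is a stationary solution of (\ref{back}) with $D=0$, so the calculation in Lemma~\ref{L2} gives $F[Y_\infty]=2\upsilon\nu$. The integrand of $F[Y_\infty]-F[Y]$ is non-negative, and $f\ge f_{\min}$. Therefore
\[
\dot U\ge\tfrac12\big(F[Y_\infty]-F[Y]\big)\ge\tfrac12f_{\min}(U_\infty^2-U^2).
\]
Thus $U\ge U_\infty\tanh(f_{\min}U_\infty t/2)$, and $\int_0^t(U_\infty-U)\le(2/f_{\min})\ln2$. This is the upper bound. \qed

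\section{Is elastic energy loss linear in the pathlength?}

The first term of (\ref{Delta}) is the drag on the leading parton, and it is linear. The second term is the net effect of drag on the radiated gluons, which we now evaluate.

\medskip
\noindent\emph{Proof of Theorem \ref{T2}.}
Let $X_0$ denote $X$ at $\delta=\omega_0=0$. In this case the random line of Lemma~\ref{L3} reaches zero energy at $t=\sqrt E\,\zeta$, where $\zeta=\int_0^\infty e^{-\xi/2}d\sigma$. Along the line, $\xi$ jumps by $\ln(1/z)$ at the rate $zK(z)\,dz$. Hence $\av{e^{-\xi/2}}=e^{-\phi\sigma}$ and $\av\zeta=1/\phi$.

By (\ref{tag}), $\av{X_0}=E\,{\rm Prob}(\sqrt E\,\zeta>t)$. Therefore
\begin{equation}\label{j0}
\frac32\int_0^\infty dE\,\frac{\av{X_0}}{E^{5/2}}
=\frac32\Big\langle\int_{t^2/\zeta^2}^\infty\frac{dE}{E^{3/2}}\Big\rangle=\frac3{\phi t}.
\end{equation}
Since $X\le X_0$, this and Lemma~\ref{L5} give $j\le(3/\phi)\min(1/t_0,1/t)$, where $t_0=\sqrt{\omega_0}/\phi$.

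The double integral of $\min(1/t_0,1/t)$ equals $t^2/(2t_0)$ for $t\le t_0$, and $t\ln(t/t_0)+t_0/2$ for $t\ge t_0$. Both are at most $t\ln(1+t/t_0)$, because $\ln(1+x)\ge x/2$ on $[0,1]$. With (\ref{Delta}) this proves (\ref{dragbound}). By Lemma~\ref{L1}, $\av X>0$ at large $E$. So $\ddot\Delta=\delta\,j>0$ for $\delta>0$.

For the asymptotics, rescale energies by $t^2$ and pathlength by $t$. The rate (\ref{rate}) is invariant, and so
\begin{equation}
t\,j(t)=\frac32\int_0^\infty\frac{dx}{x^{5/2}}\,\av{X(x,1)}\Big|_{\omega_0\to\omega_0/t^2,\;\delta\to\delta/t}.
\end{equation}
The rescaled threshold and drag decrease to zero as $t\to\infty$. A line that survives without them exits at a finite $\sigma$, and $h\to1$ uniformly on bounded intervals of $\sigma$. Its contribution to (\ref{tag}) therefore tends to one. All other lines contribute zero.

Thus $X$ increases to $X_0$. Monotone convergence and (\ref{j0}) give $t\,j(t)\to3/\phi$. Integrating twice in (\ref{Delta}) gives (\ref{draglog}). \qed

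\medskip
The logarithm has a simple interpretation. Drag on a radiated gluon adds to the loss only if branching would not have removed that energy anyway. With a path $s$ remaining, this selects $\omega\gtrsim s^2$. There are of order $t/s$ such gluons, and the integral over $s$ from $\sqrt{\omega_0}$ to $t$ is logarithmic.

\section{What does this mean for the picture of jet quenching?}

The results are simplest for $\omega_0=\delta=0$. With $m=\nu\av\epsilon$, Eq.~(\ref{main}) reads
\begin{equation}
\big(\cosh\sqrt{a_*m}\,\big)^{-2/a_*}\le Q\le\big(\cosh\sqrt m\,\big)^{-2}.
\end{equation}
At $m=1$ this gives $0.405\le Q\le0.420$. For the same medium, a shift by the mean loss gives $0.368$, the simplified kernel gives $0.345$, and the leading-parton formula gives $0.105$. All three lie well outside the allowed interval.

The bounds also control the fluctuations. For $\delta=0$, both sides of (\ref{main}) agree with $Q$ to first order in $\nu$. Expanding (\ref{Va}) to second order then gives $v(a_*)\le{\rm Var}\,\epsilon\le v(1)$, where
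\begin{equation}
v(a)=\tfrac23\omega_0^{3/2}t+a\Big(2\omega_0t^2+\tfrac23\upsilon\sqrt{\omega_0}\,t^3+\tfrac1{12}\upsilon^2t^4\Big).
\end{equation}
At $\omega_0=0$, the full kernel therefore has $0.226\le{\rm Var}\,\epsilon/\av\epsilon^2\le1/3$.

There are two checks against known results, both for $f=1$ and $\omega_0=\delta=0$. The variance ratio is then exactly $1/3$, as in \cite{EI1}. The term of order $\nu$ in $W$ is $\nu\sqrt{\pi/\lambda}\,(1-e^{-2t\sqrt{\pi\lambda}})$, which is the transform of the mean loss $E(1-e^{-\pi t^2/E})$ of \cite{BIM}.

The table summarizes the analytic information on the lost energy.

\begin{center}
\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Cascade & Earlier jet literature & This work\\
\hline
simplified kernel & moments \cite{BIM,EI1,EI2} & exact transform, any $E$ and $\omega_0$\\
full kernel & mean \cite{FI}, equation for $Q$ \cite{MT} & bounds on $Q$ and the variance\\
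full kernel with drag & mostly numerical \cite{IW,SS,ST} & bounds on $Q$, $L\ln L$ law\\
\hline
\end{tabular}
\end{center}

These are statements about the cascade (\ref{rate}), and for the full kernel they concern the limit $E\to\infty$. The model contains only gluons, neglects formation times, and represents thermalization by a sharp threshold. A finite jet cone can only increase the loss, so the upper bounds on $Q$ hold for any cone, but the lower bound in (\ref{main}) need not. A comparison with data would also require the vacuum shower, the medium response and a realistic geometry. We have not attempted one.

Within the model, the picture of \cite{Renk} becomes quantitative. The whole distribution of the lost energy is independent of the jet energy when that energy is large. For small drag and moderate quenching, its Laplace transform is known to a few percent. One element of the picture does not carry over from leading hadrons to jets. A constant drag is linear in $L$ for the leading parton, but for the jet it contributes asymptotically $(3/\phi)\,\hat eL\ln(\kappa L/\sqrt{\omega_0})$, with $3/\phi\simeq2$. The elastic part of jet energy loss therefore cannot be identified with the term linear in $L$.

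\end{document}
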